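\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em,itemsep=2pt}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathsf B}\newcommand{\sL}{\mathsf L}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\wh}{\widehat}
\newcommand{\ord}{\operatorname{ord}}
\title{Iterated summation and Jones slopes of Newton knot invariants}
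\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 39A13, 57K14; Secondary 30D15, 40G10}
\keywords{colored Jones polynomial, Newton interpolation, $q$-Borel--Laplace summation, Jones slope}

\begin{document}

\begin{abstract}
The Newton series of a knot extends its symmetric colored invariants to a
continuous color, but it often diverges. Fang found the critical level of its
$q$-Borel transform, and Kashaev, Mangazeev and Mari\~no asked whether their
summation method applies to all knots. We prove that finitely many of their
Borel and Laplace transforms sum the series for every knot, every rank and
every $0<q<1$. The levels come from a minimal difference operator, and one
step suffices exactly when there is at most one level. The connected sum of
$M$ left-handed trefoils needs $M$ steps. The sum is entire in the color and
meromorphic in the auxiliary variable $z$. For a cable of the trefoil it has a
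pole at $z=1$, where the invariant is meant to be evaluated, but its finite
part there interpolates the colored invariants of every knot. For all but
countably many $q$, the critical level is determined by the degrees of the
colored invariants, and in rank two by the least Jones slope.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cyclotomic expansion \cite{Habiro,FZ} presents all the symmetric colored
invariants of a knot as values of one Newton series. Summing that series would
turn a sequence of polynomials into an analytic function of the color. Kashaev,
Mangazeev and Mari\~no \cite{KMM} proposed a $q$-Borel--Laplace method for this
purpose and applied it to several simple knots. Their main open problem is
whether it works for all knots. They also ask which level a given knot
requires, and which knots must be summed more than once. Fang
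\cite[Theorem~A]{Fang} proved that the critical level of any knot is rational
and that the critical Borel transform is meromorphic. That theorem produces no
Laplace sum, because it gives no sufficient bound at infinity.

We prove four theorems. Iterating the transforms of \cite{KMM} sums the Newton
series of every knot (Theorem~A). We decide exactly when one step is enough,
and we show that the number of steps is unbounded (Theorem~B). The sum can have
a pole at the point of evaluation, so the invariant as originally defined does
not always exist; its finite part does (Theorem~C). Finally, we express the
critical level through the degrees of the colored invariants (Theorem~D).

\subsection{Newton series and iterated summation}

We follow the normalization of \cite{Fang}. Fix $n\ge2$ and $0<q<1$, and put
$Q=q^2=e^{-h}$ and $A=q^n$. Let $J_r=J_r^{(n)}(K;q)$ be the reduced,
zero-framed invariant of a knot $K$ colored by $\operatorname{Sym}^r\C^n$. It
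is a nonzero element of $\Z[q^{\pm1}]$. Put
\[
 X(y)=y+y^{-1},\qquad y_r=AQ^r,\qquad x_r=X(y_r),\qquad
 B_k(X)=\prod_{j<k}(X-x_j),
\]
and define $c_k$ by $J_r=\sum_{k\le r}c_kB_k(x_r)$. The series to be summed,
and the entire function vanishing at the nodes $x_r$, are
\[
 \wh F(X,z)=\sum_{k\ge0}c_kB_k(X)z^k,\qquad
 E(X)=\prod_{j\ge0}(1-AQ^jX+A^2Q^{2j}).
\]
The \emph{quadratic order} of $\sum u_kz^k$ is
$\max\{0,\limsup 2\log|u_k|/(hk^2)\}$. Let $\delta_{K,n}(q)$ be the quadratic
order of $\sum J_rz^r$. The critical level $\beta_{K,n}(q)$ is that of
$\wh F(X,\cdot)$ at a color that is not a node. By \cite[Theorem~A]{Fang},
\begin{equation}\label{eq:beta}
 \beta_{K,n}(q)=\max\{\delta_{K,n}(q)-1,0\}.
\end{equation}

For $s>0$ and $p=Q^s$, the transforms of \cite{KMM} are
\[
 \cB_s\sum_k u_kz^k=\sum_k\frac{p^{k(k+1)/2}}{(p;p)_k}u_k\xi^k,\qquad
 \cL_sg(z)=\frac1{sh}\int_0^\infty\frac{g(zt)}{(-t;p)_\infty}\,dt .
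\]

\begin{definition}\label{def:sum}
Let $\bs=\{\sigma_1>\dots>\sigma_\ell\}$ be a finite list of positive numbers.
Put $\sigma_{\ell+1}=0$ and $s_i=\sigma_i-\sigma_{i+1}$. A series $\wh f$ is
\emph{$\bs$-summable} on an open sector $V$ with vertex zero if the following
procedure can be completed. The series $g_1=\cB_{s_1}\cdots\cB_{s_\ell}\wh f$
converges near zero. For $i=1,\dots,\ell$, the function $g_i$ continues
holomorphically to $V$ and satisfies
\begin{equation}\label{eq:growth}
 |g_i(\xi)|\le C(1+|\xi|)^C\exp\frac{\log^2(1+|\xi|)}{2s_ih}
\end{equation}
on each closed subsector, and we put $g_{i+1}(z)=\cL_{s_i}g_i(z)$ for small
$|z|$. The \emph{sum} is $g_{\ell+1}$.
\end{definition}

For $\ell=0$ this is ordinary convergence, and for $\ell=1$ it is the method of
\cite{KMM}. We write $\widetilde V$ for the sector on the Riemann surface of
the logarithm obtained by widening $V$ by $\pi$ on each side.

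\subsection{Summation for arbitrary knots}

The levels are read from the series
\[
 \wh G(z)=\sum_{r\ge0}G_rz^r,\qquad G_r=(-1)^rQ^{r(r-1)/2}J_r ,
\]
which does not involve the color. Let $Tf(z)=f(Qz)$. Among the nonzero
operators $P=\sum P_{jm}z^jT^m$ in $\C\{z\}[T]$ for which $P\wh G$ converges,
take one of least degree in $T$. A \emph{level} of $K$ is a number $\sigma>0$
at which $\min\{m+\sigma j:P_{jm}\ne0\}$ is attained more than once. The set
$\Lambda=\Lambda_{K,n}(q)$ of levels does not depend on the choice of $P$.

The levels can be compared with the recursions
\begin{equation}\label{eq:rec}
 \sum_{i=0}^d\alpha_i(Q^r)J_{r+i}=0\quad(r\text{ large}),\qquad
 \alpha_i\in\C[t]\text{ not all zero}.
\end{equation}
A \emph{slope} of \eqref{eq:rec} is a number $\gamma$ at which
$\min_i(\ord_t\alpha_i-\gamma i)$ is attained more than once.

\begin{theoremA}
Let $K$ be a knot, $n\ge2$ and $0<q<1$.
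\begin{enumerate}
\item $\Lambda$ is a finite set of rational numbers, and
$\max(\Lambda\cup\{0\})=\beta_{K,n}(q)$. If $\sigma\in\Lambda$, then
$\sigma+1$ is a slope of every recursion \eqref{eq:rec}.
\item There are finitely many rays such that, on any open sector $V$ avoiding
them, $\wh F(X,\cdot)$ is $\Lambda$-summable for every $X\in\C$.
\item The sum $S_V(X,z)$ is entire in $X$ and continues meromorphically to
$z\in\widetilde V$. Its poles lie on finitely many geometric progressions
independent of $X$. Each coefficient of a principal part is $E(X)$ times a
polynomial in $X$. At a node, $S_V(x_r,z)$ is the polynomial $\wh F(x_r,z)$.
\end{enumerate}
Parts {\rm(ii)} and {\rm(iii)} also hold for any finite list containing
$\Lambda$.
\end{theoremA}

The main observation is that $\wh G$ and $\wh F(X,\cdot)$ differ, apart from a
dilation, by an invertible convergent power series in the two noncommuting
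variables $z$ and $T$. Such operators commute with summation. Thus one
difference equation controls all colors at once.

\subsection{The number of steps}

We say that $\cL_s\cB_s\wh f$ \emph{exists at $z\ne0$} if $\cB_s\wh f$
converges near zero, continues analytically along the ray through $z$, and has
a convergent Laplace integral at $z$. Conditional convergence is allowed. We
choose chiralities so that the right-handed trefoil has Jones polynomial
$Q+Q^3-Q^4$.

\begin{theoremB}
Let $X$ be a color that is not a node.
\begin{enumerate}
\item For any knot, rank and $s>0$, the one-step sum $\cL_s\cB_s\wh F(X,\cdot)$
exists at some $z\ne0$ if and only if $\Lambda\subset\{s\}$.
\item Let $n=2$, and let $K$ be the connected sum of $M$ left-handed trefoils.
Then $\Lambda=\{2,5,\dots,3M-1\}$ for every $q$. If $\wh F(X,\cdot)$ is
$\bs$-summable on some sector, then $\bs\supset\Lambda$.
\end{enumerate}
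\end{theoremB}

Hence a knot needs iteration exactly when it has at least two levels. In that
case no choice of base, direction or point of evaluation makes a single
integral converge. By Theorem~A(i), one step always suffices if some recursion
has at most one slope greater than one.

\subsection{The value at \texorpdfstring{$z=1$}{z=1}}

Apply Theorem~A with the list $\Lambda$ and the sectors
$V_\pm=\{0<\pm\arg z<\epsilon\}$, for small $\epsilon$. Let $S^\pm(X)$ be the
constant term in the Laurent expansion of $S_{V_\pm}(X,z)$ at $z=1$. The two
functions agree unless the positive axis is one of the excluded rays.

\begin{theoremC}
The following statements hold.
\begin{enumerate}
\item For every knot and rank, $S^\pm$ is entire and $S^\pm(x_r)=J_r$ for all
$r$. If $1$ is not a slope of some recursion \eqref{eq:rec}, then
$S_{V_\pm}$ has no pole at $z=1$.
\item Suppose that $\sum_{i=0}^d\lambda_i(y_r)J_{r+i}=\lambda(y_r)$ for all
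large $r$, identically in $q$, where
$\lambda_i,\lambda\in\C[q^{\pm1},y^{\pm1}]$. Then
\[
 \sum_{i=0}^d\lambda_i(y)\,S^\pm\bigl(X(Q^iy)\bigr)-\lambda(y)
 \in E(X(y))\,\C(y).
\]
\item Let $n=2$, and let $K$ be the $(-1,2)$-cable of the right-handed trefoil.
For all $q$ outside a discrete subset of $(0,1)$, including all small $q$, and
for every $X$ that is not a node, $\wh F(X,\cdot)$ has radius of convergence
one and its sum has a simple pole at $z=1$.
\end{enumerate}
\end{theoremC}

In \cite{KMM} a convergent series is left unchanged and then evaluated at
$z=1$. Part (iii) is a counterexample to the existence of that value. Further
Borel and Laplace transforms cannot remove the pole, since they return the
ordinary sum of a convergent series.

\subsection{Critical levels and Jones slopes}

The definition of $\delta_{K,n}(q)$ uses the values of $J_r$ at one number $q$.
Its algebraic counterpart is
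\[
 \delta^*_{K,n}=\max\Bigl\{0,\limsup_{r\to\infty}\frac{-\ord_qJ_r}{r^2}\Bigr\},
\]
where $\ord_q$ is the lowest exponent of $q$.

\begin{theoremD}
For every knot and rank, $\delta_{K,n}(q)\le\delta^*_{K,n}$ for all
$q\in(0,1)$, with equality for all but countably many $q$. For these $q$,
\[
 \beta_{K,n}(q)=\max\{\delta^*_{K,n}-1,0\}.
\]
\end{theoremD}

In rank two, $-2\delta^*_{K,2}$ is the least Jones slope of $K$ whenever that
slope is negative \cite{Slopes}. For example, a reduced alternating diagram
with $c_-$ negative crossings has $\delta^*_{K,2}=c_-$, and so the critical
level is $\max\{c_--1,0\}$ outside the exceptional set.

We do not know whether the exceptional set can be nonempty. We also do not
prove that the lower levels are generically independent of $q$, or that every
knot with $\ell\ge3$ levels needs $\ell$ steps.

\subsection{Relation to earlier work}

The transforms and the problem are those of \cite{KMM}, where a second
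resummation is already used for one chirality of $5_2$. We do not compare that
particular construction with Definition~\ref{def:sum}. The closest result for
arbitrary knots is in \cite{Fang}. There a Laplace sum is obtained under an
additional growth condition, or for coefficients with analytic tails. We use
the Lagrange formula and the treatment of the color factor from that paper.

Summation of formal solutions of $q$-difference equations in several steps is
due to Marotte and Zhang \cite{MZ}, with a Gaussian kernel, and to Dreyfus
\cite{Dreyfus}, with discrete sums against a theta kernel. Both papers show by
example that one step can fail; see also \cite{RSZ}.
Proposition~\ref{prop:summable} adapts Dreyfus's argument to the integrals of
\cite{KMM} and to operators with convergent coefficients, and we claim no new
idea in it. The comparison of kernels follows Di Vizio and Zhang \cite{DVZ}.
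Gevrey bounds for formal solutions go back to B\'ezivin \cite{Bezivin} and
Ramis \cite{Ramis}, and the factorization used in
Proposition~\ref{prop:top} to Birkhoff and Guenther \cite{BG}. Formal solutions
with a single slope equal to one are described in \cite{DVZ,DZ}. What we add is
the transfer to all colors, the converse in Proposition~\ref{prop:onestep}, and
the resulting theorems on knots.

\subsection{Organization}

Section~\ref{sec:sum} sums formal solutions, and Section~\ref{sec:levels}
proves the converse statements. Section~\ref{sec:knots} applies both to the
Newton series. The two examples are in Section~\ref{sec:examples}, and
Theorem~D is proved in Section~\ref{sec:jones}.

\section{Iterated summation and difference equations}\label{sec:sum}

We write $T^\mu g(z)=g(Q^\mu z)$ for real $\mu$, and $\wh f_{\ge N}$ for the
series $\wh f$ with its first $N$ terms removed. Constants may change from line
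to line.

\subsection{The theta kernel}

For $p=Q^s$ put
$\Theta(t)=\sum_{m\in\Z}p^{m(m-1)/2}t^m=(p,-t,-p/t;p)_\infty$ and
\[
 \sB_s\sum_ku_kz^k=\sum_kp^{k(k+1)/2}u_k\xi^k,\qquad
 \sL_sg(z)=\frac1{sh}\int_0^\infty\frac{g(zt)}{\Theta(t)}\,dt .
\]
We have $\Theta(p^mt)=p^{-m(m-1)/2}t^{-m}\Theta(t)$. Cutting the integral at
the points $p^m$ gives $\sL_s1=1$. The same relation gives the second of the
identities
\begin{equation}\label{eq:inter}
 \sB_s\,z^j=p^{j(j+1)/2}\xi^jT^{sj}\,\sB_s,\qquad
 \sL_s\,p^{j(j+1)/2}\xi^jT^{sj}=z^j\,\sL_s .
\end{equation}
Both transforms commute with dilations. Moreover
$\sB_s\sB_{s'}=\sB_{s+s'}$, and $\sL_s\sB_s$ fixes polynomials.

\begin{lemma}\label{lem:theta}
Replacing $\cB,\cL$ by $\sB,\sL$ in Definition~\ref{def:sum} changes neither
the summable series nor their sums.
\end{lemma}

\begin{proof}
The operator $\Gamma_s=(p;p)_\infty\sum_{j\ge0}p^jT^{sj}/(p;p)_j$ multiplies
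$\xi^k$ by $(p;p)_k$. Euler's expansion of $(-p/t;p)_\infty$ gives
\[
 \frac1{(-t;p)_\infty}=(p;p)_\infty\sum_{j\ge0}\frac1{(p;p)_j\,\Theta(p^{-j}t)} .
\]
Thus $\cB_s=\Gamma_s^{-1}\sB_s$ and $\cL_s=\sL_s\Gamma_s$. Both $\Gamma_s$ and
$\Gamma_s^{-1}=(pT^s;p)_\infty/(p;p)_\infty$ are absolutely summable
combinations of the $T^{sj}$. They therefore preserve holomorphy on disks and
sectors, preserve \eqref{eq:growth}, and commute with every $\sL_{s'}$. The
$i$th functions of the two procedures differ by
$\Gamma_{s_i}\cdots\Gamma_{s_\ell}$, and the last ones are equal.
\end{proof}

From now on $g_i$ refers to the theta procedure. We measure growth with
\[
 e_{s,N}(x)=\sum_{k\ge N}p^{k(k+1)/2}x^k,\qquad e_s=e_{s,0}.
\]
Since $\log e_s(x)=\log^2x/(2sh)+O(\log x)$ at infinity, \eqref{eq:growth} is
equivalent to a bound $|g_i(\xi)|\le Ce_{s_i}(R|\xi|)$ for some $C$ and $R$.
Directly from the series,
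\begin{equation}\label{eq:major}
\begin{gathered}
 p^{j(j+1)/2}x^je_{s,N}(p^jx)\le e_{s,N}(x),\qquad
 e_{s,N}(Q^mx)\le Q^{mN}e_{s,N}(x),\\
 e_s(p^{-k})\le Cp^{-k(k-1)/2}.
\end{gathered}
\end{equation}
If $|g(\xi)|\le Ce_{s,N}(R|\xi|)$ on a sector, then $\sL_sg$ converges there
for $|z|<1/R$ and is $O(|z|^N)$. The quotient $\Theta(|t|)/|\Theta(t)|$ is
invariant under $t\mapsto pt$, so it is bounded for $|\arg t|\le\pi-\epsilon$.
We may therefore integrate along any ray of $V$ making an angle less than $\pi$
with $z$. This continues a sum to a neighborhood of the vertex in each closed
subsector of $\widetilde V$, with the same estimate.

A convergent series $\wh f$ is summable for every list, with its usual sum.
Indeed, $\sB_{\sigma_i}\wh f$ is majorized by $Ce_{s_i}(R\xi)$ and can be
integrated term by term.

\subsection{Analytic operators}

Let $\cR$ be the algebra of series $U=\sum_{j,m\ge0}U_{jm}z^jT^m$ with
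$|U_{jm}|\le CM^jL^m$ for some $C,M,L$. Since $Tz=QzT$, the norms
$\sum|U_{jm}|\epsilon^{j+m}$ are submultiplicative. The Neumann series then
shows that $U$ is invertible in $\cR$ when $U_{00}\ne0$. The operator $U$ acts
on $z^N\C[[z]]$ as soon as $LQ^N<1$. By \eqref{eq:inter},
\[
 \sB_\sigma U=U_\sigma\sB_\sigma,\qquad
 U_\sigma=\sum_{j,m}U_{jm}Q^{\sigma j(j+1)/2}\xi^jT^{m+\sigma j}.
\]

\begin{lemma}\label{lem:module}
Suppose that $LQ^N<1$ and that $\wh f\in z^N\C[[z]]$ is $\bs$-summable on $V$,
with sum $f$. Then $f=O(|z|^N)$ on closed subsectors, and $U\wh f$ is
$\bs$-summable on $V$ with sum $Uf$.
\end{lemma}

\begin{proof}
The series $U_{\sigma_1}g_1$ converges normally on a small disk. By induction
on $i$, we have $|g_i(\xi)|\le Ce_{s_i,N}(R|\xi|)$ on a given closed subsector
and $g_{i+1}=O(|z|^N)$. We may take $R>M$. Since $\sigma_i\ge s_i$,
\eqref{eq:major} bounds the $(j,m)$ term of $U_{\sigma_i}g_i$ by
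\[
 C(M/R)^j(LQ^N)^m\,e_{s_i,N}(R|\xi|).
\]
So $U_{\sigma_i}g_i$ is holomorphic on $V$, has the required growth, and can be
integrated term by term. Formula \eqref{eq:inter} gives
$\sL_{s_i}U_{\sigma_i}g_i=U_{\sigma_{i+1}}g_{i+1}$.
\end{proof}

Thus $\cR$ acts on $\C[[z]]/\C\{z\}$, through sufficiently late tails, and the
series that are $\bs$-summable on $V$ form a submodule.

\subsection{Formal solutions}

Let $\C(\{z\})$ be the field of convergent Laurent series, and let
$P\in\C(\{z\})[T]$ be nonzero. For $\sigma>0$, give $z^jT^m$ the weight
$m+\sigma j$. The terms of least weight make up the \emph{initial form} of $P$,
and $\sigma$ is a \emph{slope} if this form is not a monomial. There are
finitely many slopes, and they are rational. Initial forms multiply, so the
slopes of a product are the union of the slopes of its factors.

Call $\wh f$ a \emph{formal solution} if $P\wh f$ converges for some $P\ne0$.
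These operators form a left ideal, which is principal by Euclidean division in
$T$. Let $\Lambda(\wh f)$ be the set of slopes of a generator. Then
\begin{equation}\label{eq:contained}
 P\ne0\text{ and }P\wh f\text{ converges}\quad\Longrightarrow\quad
 \text{every }\sigma\in\Lambda(\wh f)\text{ is a slope of }P .
\end{equation}

Suppose that $P\in\C\{z\}[T]$ and $P\wh f=\varphi\in\C\{z\}$. Let $w$ be the
least weight at $\sigma$, and put $\mu_{jm}=m+\sigma j-w$. Applying $T^{-w}$ to
the equation $P_\sigma g=\sB_\sigma\varphi$ puts it in the form
\begin{equation}\label{eq:borel}
 D(\xi)g(\xi)=\psi(\xi)-\sum_{\mu_{jm}>0}
 P_{jm}Q^{-wj}Q^{\sigma j(j+1)/2}\xi^jg(Q^{\mu_{jm}}\xi).
\end{equation}
Here $\psi=T^{-w}\sB_\sigma\varphi$ is entire. The polynomial $D\ne0$ comes
from the initial form, and it is a monomial unless $\sigma$ is a slope. The
positive $\mu_{jm}$ are bounded below by some $\mu_*>0$. Because of the Gaussian
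factor, the right side is defined for $|\xi|<\rho Q^{-\mu_*}$ once $g$ is known
and bounded for $|\xi|<\rho$.

\begin{lemma}\label{lem:growth}
Let $0<s\le\sigma$, and suppose that $P$ has no slope in $(\sigma-s,\sigma)$.
Let $\Omega\subset\C$ be stable under the contractions in \eqref{eq:borel}. If
$g$ solves \eqref{eq:borel} on $\Omega$ and is bounded on bounded subsets of
$\Omega$, then $|g(\xi)|\le Ce_s(R|\xi|)$ on $\Omega$ for some $C$ and $R$.
\end{lemma}

\begin{proof}
Put $j_0=\deg D$. The term of the initial form with $j=j_0$ has least weight
throughout $[\sigma-s,\sigma]$. Hence $\mu_{jm}\ge s(j-j_0)$ for all terms of
$P$. Choose $\rho_0\ge1$ such that $|D(\xi)|\ge c|\xi|^{j_0}$ for
$|\xi|\ge\rho_0$, and let $W(\xi)=e_s(R|\xi|)$. For $j>j_0$,
\eqref{eq:major} gives
\[
 Q^{\sigma j(j+1)/2}|\xi|^{j-j_0}W(Q^{\mu_{jm}}\xi)\le R^{j_0-j}W(\xi).
\]
There are finitely many terms with $j\le j_0$, and
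$W(Q^{\mu_*}\xi)/W(\xi)\to0$ as $R\to\infty$, uniformly for $|\xi|\ge1$. For
large $R$, the sum in \eqref{eq:borel}, taken with absolute values and with $W$
in place of $g$, is therefore at most $\frac12|D|W$ for $|\xi|\ge\rho_0$. We
can also arrange that $|\psi|\le C_0W$. Choose $C\ge2C_0/c$ such that
$|g|\le CW$ for $|\xi|\le\rho_0$. Equation \eqref{eq:borel} extends this
inequality inductively to $|\xi|\le\rho_0Q^{-k\mu_*}$ for all $k$.
\end{proof}

\begin{proposition}\label{prop:summable}
Let $\wh f$ be a formal solution, and let $\bs\supset\Lambda(\wh f)$. Then
$\wh f$ is $\bs$-summable on every open sector avoiding a certain finite set
of rays.
\end{proposition}

\begin{proof}
Take a generator $P\in\C\{z\}[T]$ whose coefficients are not all divisible by
$z$. No slope exceeds $\sigma_1$, so $D(0)\ne0$ at $\sigma=\sigma_1$. For the
empty list the same holds at $\sigma=0$, with $D$ now a convergent series.

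Replace $\wh f$ by $\wh f_{\ge N}$ and divide \eqref{eq:borel} by $D$. It
becomes $g=\psi/D+\mathcal Kg$. On the series in $\xi^N\C[[\xi]]$ with
$\sum|g_k|\epsilon^k<\infty$, for a small fixed $\epsilon$, the operator
$\mathcal K$ has norm $O(Q^{N\mu_*})$. So there is a convergent solution when
$N$ is large. It is the only formal solution of order at least $N$, since
$\mathcal K$ is triangular with diagonal entries of modulus less than one. Thus
$g_1=\sB_{\sigma_1}\wh f$ converges.

Exclude the rays through the nonzero roots of the polynomials $D$ at
$\sigma_1,\dots,\sigma_\ell$. Suppose that, near the vertex of each closed
subsector of $V$, the function $g_i$ is holomorphic and bounded and solves
\eqref{eq:borel} at $\sigma_i$. The equation continues it holomorphically to
$V$, and Lemma~\ref{lem:growth} with $s=s_i$ gives \eqref{eq:growth}.
Integrating term by term, as in Lemma~\ref{lem:module}, we obtain
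$P_{\sigma_{i+1}}g_{i+1}=\sB_{\sigma_{i+1}}\varphi$ near the vertex. This
completes the induction.
\end{proof}

\section{Necessary levels}\label{sec:levels}

The converse statements use the fact that an entire function of order zero
cannot be much smaller on one ray than on the others.

\begin{lemma}\label{lem:PL}
Let $g$ be entire, with $\log|g(\xi)|\le C\log^2|\xi|$ for large $|\xi|$.
\begin{enumerate}
\item If $\log|g(\xi)|\le\kappa\log^2|\xi|+O(\log|\xi|)$ on one ray, then such
a bound holds in the whole plane.
\item If $g=\sB_s\wh f$ and $|g(\xi)|\le Ce_s(R|\xi|)$ in the whole plane, then
$\wh f$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
Slit $\{|\xi|>1\}$ along the ray. In the coordinate $\log\xi$ this region is a
half-strip, and $\Re\log^2\xi=\log^2|\xi|+O(1)$ on it. For large $C'$, the
function $g(\xi)\exp(-\kappa\log^2\xi-C'\log\xi)$ is bounded on the boundary.
The Phragm\'en--Lindel\"of theorem proves (i). For (ii), Cauchy's estimate on
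$R|\xi|=p^{-k}$ and \eqref{eq:major} bound the $k$th coefficient of $g$ by
$CR^kp^{k(k+1)/2}$.
\end{proof}

\subsection{The first level}

\begin{lemma}\label{lem:tauber}
If a divergent series is $\bs$-summable on some sector, then its quadratic
order belongs to $\bs$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index for which $\sB_{\sigma_i}\wh f$ converges, so that
$1\le i\le\ell$. The earlier integrals can be taken term by term, and hence
$g_i=\sB_{\sigma_i}\wh f$. The quadratic order is at most $\sigma_i$. If it
were smaller, the coefficients of $g_i$ would be $O(Q^{\epsilon k^2})$ for some
$\epsilon>0$. Both parts of Lemma~\ref{lem:PL} would then apply to
$g_i=\sB_{s_i}\sB_{\sigma_{i+1}}\wh f$, and $\sB_{\sigma_{i+1}}\wh f$ would
converge. This contradicts the choice of $i$.
\end{proof}

\begin{proposition}\label{prop:top}
The quadratic order of a formal solution $\wh f$ is
$\max(\Lambda(\wh f)\cup\{0\})$.
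\end{proposition}

\begin{proof}
Proposition~\ref{prop:summable} gives the upper bound. Let $P\in\C\{z\}[T]$ be
a generator with largest slope $\sigma$. Choose $0<\gamma<\sigma$ with no slope
in $[\gamma,\sigma)$. We use weights at $\gamma$ and normalize the initial form
of $P$ to be $z^{j_0}T^{m_0}$. We claim that
\[
 P=(z^{j_0}+R_1)(T^{m_0}+R_2),\qquad
 \deg_TR_1\le\deg_TP-m_0,\quad \deg_TR_2<m_0,
\]
where the terms of $R_1$ are heavier than $z^{j_0}$ and those of $R_2$ are
heavier than $T^{m_0}$. The equation to be solved is
\[
 R_1T^{m_0}+z^{j_0}R_2=P-z^{j_0}T^{m_0}-R_1R_2 .
\]
Every term on the right is heavier than $z^{j_0}T^{m_0}$, so the terms with
$m<m_0$ are divisible by $z^{j_0}$. Splitting the right side at $m=m_0$
therefore defines a map on the pairs $(R_1,R_2)$. In the submultiplicative norm
$\|\sum U_{jm}z^jT^m\|=\sum|U_{jm}|\epsilon^{m+\gamma j}$, we have
$\|P-z^{j_0}T^{m_0}\|=o(\epsilon^{m_0+\gamma j_0})$. For small $\epsilon$ the
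map is thus a contraction of the ball
$\epsilon^{-\gamma j_0}\|R_1\|+\epsilon^{-m_0}\|R_2\|\le\frac14$, which proves
the claim.

The left factor has no slope in $(0,\gamma]$, and the right factor has none in
$[\gamma,\infty)$. So $\sigma$ is the only slope of the left factor, and that
factor has positive degree. By minimality, $\wh g=(T^{m_0}+R_2)\wh f$ diverges.
It is $\{\sigma\}$-summable by \eqref{eq:contained} and
Proposition~\ref{prop:summable}, so it has quadratic order $\sigma$ by
Lemma~\ref{lem:tauber}. Operators in $\C\{z\}[T]$ do not increase the quadratic
order. Hence $\wh f$ has order at least $\sigma$.
\end{proof}

\subsection{Summation in one step}

\begin{proposition}\label{prop:onestep}
Let $\wh f$ be a formal solution. If $\cL_s\cB_s\wh f$ exists at one point
$z_0\ne0$, then $\Lambda(\wh f)\subset\{s\}$.
\end{proposition}

\begin{proof}
Put $\widetilde H=\cB_s\wh f$ and $H=\sB_s\wh f=\Gamma_s\widetilde H$. The germ
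$H$ solves \eqref{eq:borel} at $\sigma=s$, for a generator $P$. We first turn
the convergence of one integral into a bound in all directions.

If $s$ is not a slope, then $H$ is entire, and we put $\Pi=1$ and $\Omega=\C$.
Otherwise write $s=a/b$ with positive integers $a,b$, and put $\rho=Q^{1/b}$.
All contractions in \eqref{eq:borel} are then powers of $\rho$. Let
\[
 \Pi(\xi)=\prod_\omega(\xi/\omega;\rho)_\infty,\qquad
 \Sigma=\bigcup_\omega\omega\rho^{\Z},
\]
where $\omega$ runs over the nonzero roots of $D$, with multiplicity. Let
$\Omega$ be the complement of small disjoint disks $|\xi/\zeta-1|<\epsilon$,
$\zeta\in\Sigma$. Up to a monomial, $\Pi(\xi)/D(\xi)$ equals $\Pi(\rho\xi)$,
and $\Pi(\rho\xi)/\Pi(\rho^i\xi)$ is a polynomial for $i\ge1$. Induction on
disks in \eqref{eq:borel} now shows that $\Pi H$ is entire. The same follows
for $\Pi\widetilde H$, since $\widetilde H=\Gamma_s^{-1}H$.

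In both cases $\log|\Pi|\le\kappa_0\log^2|\xi|+O(\log|\xi|)$ for some
$\kappa_0\ge0$, and the reverse inequality holds on $\Omega$.
Lemma~\ref{lem:growth}, with a sufficiently small step, and the maximum
principle give $\log|\Pi\widetilde H|\le C\log^2|\xi|$ for large $|\xi|$. By
hypothesis,
\[
 I(\xi)=\int_0^\xi\frac{\widetilde H(\eta)}{(-\eta/z_0;p)_\infty}\,d\eta
\]
is bounded on the ray through $z_0$. Integrate by parts in
\[
 \Phi(\xi)=\int_0^\xi\Pi(\eta)\widetilde H(\eta)\,d\eta
 =\int_0^\xi\Pi(\eta)\,(-\eta/z_0;p)_\infty\,dI(\eta).
\]
On that ray this gives
$\log|\Phi|\le\bigl(\kappa_0+\frac1{2sh}\bigr)\log^2|\xi|+O(\log|\xi|)$.
Lemma~\ref{lem:PL}(i) extends the bound to the plane, and Cauchy's estimate
extends it to $\Phi'$. Dividing by $\Pi$ and applying $\Gamma_s$, we obtain
\begin{equation}\label{eq:global}
 |H(\xi)|\le Ce_s(R|\xi|)\qquad(\xi\in\Omega).
\end{equation}
If $s$ is not a slope, $\wh f$ converges by Lemma~\ref{lem:PL}(ii), and the
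proof is complete.

It remains to remove the poles with operators of slope $s$. Let $\mathcal M$ be
the space of series $\wh g$ such that $\sB_s\wh g$ is meromorphic in the plane,
has poles of bounded order contained in $\Sigma$, and satisfies a bound
\eqref{eq:global}. The set $\Sigma$ is a finite union of classes
$\zeta p^{\Z}$. By \eqref{eq:inter} and \eqref{eq:major}, operators in
$\C\{z\}[T^a]$ preserve $\mathcal M$ and do not increase the maximal pole order
on any class. Fix a class and $\nu\ge1$. If the poles of $\sB_s\wh g$ on this
class have order at most $\nu$, put
\[
 r_m=\lim_{\xi\to\zeta p^{-m}}(1-p^m\xi/\zeta)^\nu\,\sB_s\wh g(\xi),\qquad
 \chi(\wh g)=\sum_{m\in\Z}r_mp^{m(m-1)/2}\zeta^{-m}z^m .
\]
We have $r_m=0$ for $m\ll0$. The maximum principle on the removed disks,
together with \eqref{eq:major}, gives $|r_m|\le C^{m+1}p^{-m^2/2}$ for $m\ge0$.
Thus $\chi(\wh g)$ is a convergent Laurent series. Multiplying $\wh g$ by $z$
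replaces $r_m$ by $\zeta p^{1-m}r_{m-1}$, and applying $T^a$ replaces it by
$r_{m-b}$. Consequently $\chi$ is $\C\{z\}$-linear, and
\[
 \chi(T^a\wh g)=cz^b\,T^a\chi(\wh g),\qquad c=p^{b(b-1)/2}\zeta^{-b}.
\]
If the order $\nu$ is attained, then $\chi=\chi(\wh g)\ne0$, and
$\chi(Q^az)/\chi(z)$ is a unit of $\C\{z\}$. The operator
\[
 T^a-cz^b\,\chi(Q^az)/\chi(z)
\]
has the single slope $a/b=s$, and it lowers the maximal pole order of
$\sB_s\wh g$ on the chosen class. A finite product of such operators sends
$\wh f$ to an element of $\mathcal M$ with entire Borel transform. That element
converges, by the maximum principle and Lemma~\ref{lem:PL}(ii). Now apply
\eqref{eq:contained}.
\end{proof}

\section{The Newton series of a knot}\label{sec:knots}

We use two known facts. First, $c_k\in\Z[q^{\pm1}]$ \cite{Habiro,FZ}. Second,
at each fixed rank $J_r$ satisfies a nonzero recursion \eqref{eq:rec} with
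$\alpha_i\in\Z[q,t]$. For every fixed $q\in(0,1)$ and $X\in\C$, the sequence
$c_kB_k(X)$ also satisfies a nonzero recursion with coefficients polynomial in
$Q^k$; see \cite{GL,GLL} and \cite[Proposition~2.7]{Fang}. Passing from
coefficients in $q^r$ to coefficients in $Q^r$ is harmless, because the field
extension involved is finite. After canceling common factors in $\Q[q]$, the
recursion for $J_r$ stays nonzero at every $q$.

\subsection{The Newton transform as an operator}

Write $c_k=(-A)^kQ^{k(k+1)/2}v_k$ and $\wh v=\sum v_kz^k$. The Lagrange formula
for a divided difference \cite[Lemma~2.5]{Fang} can be written as
\begin{equation}\label{eq:v}
 v_k=\sum_{r=0}^k\frac{(Q^{n+1+r+k};Q)_\infty}{(Q;Q)_{k-r}}\,\pi(Q^r)G_r,
 \qquad
 \pi(t)=\frac{(1-Q^nt^2)(Qt;Q)_{n-1}}{(Q;Q)_\infty}.
\end{equation}
Expand the infinite product by Euler's formula, and sum over $k-r$ using
$\sum_jz^j/(Q;Q)_j=1/(z;Q)_\infty$. The result is
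\begin{equation}\label{eq:U}
 \wh v=U\wh G,\qquad
 U=\sum_{m\ge0}\frac{(-1)^mQ^{m(m-1)/2+m(n+1)}}{(Q;Q)_m\,(Q^mz;Q)_\infty}\,
 T^{2m}\pi(T).
\end{equation}
This is a unit of $\cR$, and Lemma~\ref{lem:module} applies to it with $N=0$.

The color enters through
\[
 Z_X(t)=\prod_{j\ge0}(1-AXQ^jt+A^2Q^{2j}t^2)^{-1}=\sum_{m\ge0}\nu_m(X)t^m .
\]
The $\nu_m$ are polynomials, and $\nu_0=1$. On a compact set of colors we have
$|\nu_m(X)|\le CL^m$, and we choose $N$ with $LQ^N<1$. For $k\ge N$,
\begin{equation}\label{eq:basis}
 B_k(X)=(-A)^{-k}Q^{-k(k-1)/2}E(X)Z_X(Q^k).
\end{equation}
Therefore
\begin{equation}\label{eq:F}
 \wh F(X,z)=\sum_{k<N}c_kB_k(X)z^k
   +E(X)\sum_{m\ge0}\nu_m(X)\,\wh v_{\ge N}(Q^{m+1}z).
\end{equation}
Modulo convergent series, $\wh F(X,\cdot)=E(X)\,T\,Z_X(T)\,U\,\wh G$. Since
$Z_X(T)U$ is a unit, Lemma~\ref{lem:module} has the following consequence.

\begin{proposition}\label{prop:transfer}
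If $\wh G$ is $\bs$-summable on $V$, then so is $\wh F(X,\cdot)$ for every $X$.
Conversely, if $\wh F(X,\cdot)$ is $\bs$-summable on $V$ for one color that is
not a node, then so is $\wh G$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~A]
In terms of $G_r$, the recursion \eqref{eq:rec} reads
\[
 \sum_i(-1)^iQ^{-i(i-1)/2}Q^{r(d-i)}\alpha_i(Q^r)G_{r+i}=0 .
\]
Multiplying by $z^{r+d}$ and summing over $r$ shows that $P_0\wh G$ is a
polynomial, where
\[
 P_0=\sum_iz^{d-i}\widetilde\alpha_i(T),\qquad
 \widetilde\alpha_i\in\C[t],\quad
 \ord\widetilde\alpha_i=\ord\alpha_i+d-i .
\]
So $\wh G$ is a formal solution, and $\Lambda=\Lambda(\wh G)$. The least weight
in the $i$th summand is $\ord\alpha_i-(\sigma+1)i+(\sigma+1)d$. Hence $\sigma$
is a slope of $P_0$ exactly when $\sigma+1$ is a slope of \eqref{eq:rec}. The
quadratic order of $\wh G$ is $\beta_{K,n}(q)$ by \eqref{eq:beta}. Part (i) now
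follows from \eqref{eq:contained} and Proposition~\ref{prop:top}. Part (ii)
follows from Propositions~\ref{prop:summable} and~\ref{prop:transfer}.

The sum $G$ of $\wh G$ is holomorphic and bounded near the vertex of each
closed subsector of $\widetilde V$. By Lemma~\ref{lem:module}, $P_0G$ is a
polynomial. Let $D_0(z)$ be the coefficient of the lowest power of $T$ in
$P_0$. Solving for that term continues $G$ meromorphically to $\widetilde V$,
with poles on finitely many progressions $\omega Q^{-k}$, $k\ge0$, coming from
the nonzero roots of $D_0$. The series $v=UG$ in \eqref{eq:U} converges
normally away from these progressions and the points $Q^{-k}$, $k\ge0$. It is
the sum of $\wh v$.

Put $v_{\ge N}=v-\sum_{k<N}v_kz^k$. By Lemma~\ref{lem:module}, $S_V$ is given
by \eqref{eq:F} with $v_{\ge N}$ in place of $\wh v_{\ge N}$. Since
$v_{\ge N}=O(|z|^N)$ and $LQ^N<1$, that series converges normally in $(X,z)$
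away from the poles. Only finitely many of its terms are singular at a given
$z$, which gives the form of the principal parts. At a node, $E$ vanishes, and
for large $N$ only the polynomial $\wh F(x_r,z)$ remains.
\end{proof}

\begin{proof}[Proof of Theorem~B(i)]
If $\Lambda\subset\{s\}$, apply Theorem~A with the list $\{s\}$. Conversely,
suppose that the integral exists. The series $\wh F(X,\cdot)$ is a formal
solution, so Propositions~\ref{prop:onestep} and~\ref{prop:summable} show that
it is $\{s\}$-summable on some sector. The same holds for $\wh G$ by
Proposition~\ref{prop:transfer}. A second application of
Proposition~\ref{prop:onestep} gives $\Lambda\subset\{s\}$.
\end{proof}

\subsection{The finite part}

\begin{proof}[Proof of Theorem~C(i)]
Cauchy's formula around $z=1$ shows that $S^\pm$ is entire, and
$S^\pm(x_r)=\wh F(x_r,1)=J_r$. If $1$ is not a slope of \eqref{eq:rec}, then
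only one index $i$ contributes to $D_0$. So $D_0$ is a monomial and $G$ has no
poles. By \eqref{eq:U}, $v$ has no poles in $|z|<1$. By \eqref{eq:F}, $S_V$ has
none in $|z|<Q^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~C(ii)]
Write $X=X(y)$. Put $F_k=\sum_{j\le k}c_jB_j$ and
$w_k(y)=\sum_i\lambda_i(y)F_k(X(Q^iy))-\lambda(y)$. Then
\begin{equation}\label{eq:telescope}
 \sum_i\lambda_i(y)\wh F(X(Q^iy),z)-\lambda(y)=(1-z)\sum_{k\ge0}w_k(y)z^k .
\end{equation}
We will express $w_k$ through a bounded number of the $v_{k+l}$.

First expand at $q=e^\hbar$, as in \cite{FangRings}. Each difference $x_r-x_j$
lies in $\hbar^2\Q[r][[\hbar]]$ and is invariant under $r\mapsto-n-r$. Since
the $c_k$ are Laurent polynomials, $\sum_kc_kB_k(x_r)$ defines an invariant
element of $\Q[r][[\hbar]]$, equal to $J_r$ at the nonnegative integers. The
given recursion therefore holds identically in $r$. Using it at $r$ and at
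$-n-r$, we find that $w_k(y_r)=w_k(1/y_r)=0$ for $d\le r\le k-d$. For $k\ge2d$
it follows that
\[
 w_k(y)=\omega_k(y)\,B_{k-d+1}(X)/B_d(X),
\]
where $\omega_k$ is a Laurent polynomial with exponents in an interval $[-e,e]$
independent of $k$.

We recover $\omega_k$ by Lagrange interpolation at $y_{k+1},\dots,y_{k+2e+1}$.
At these points the recursion gives
\[
 w_k(y_{k+j})=-\sum_i\lambda_i(y_{k+j})\sum_{l=1}^{i+j}c_{k+l}B_{k+l}(x_{k+i+j}).
\]
The formula $B_k(x_r)=A^{-k}Q^{-rk}(Q^{r-k+1};Q)_k(A^2Q^r;Q)_k$ shows that
$B_{k+l}(x_{k+i+j})/B_{k-d+1}(x_{k+j})$ is a rational function of $Q^k$. Thus
$\omega_k(y)$ is a linear combination of $c_{k+1},\dots,c_{k+l_0}$, where
$l_0=2e+1+d$, with coefficients in $\C(Q^k)[y^{\pm1}]$. By \eqref{eq:basis},
for large $k$,
\[
 w_k(y)=\frac{E(X)}{B_d(X)}\sum_{l=1}^{l_0}\phi_l(y,Q^k)\,v_{k+l}.
\]
Each $\phi_l(y,t)$ is meromorphic at $t=0$, and its Laurent coefficients lie in
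$\C[y^{\pm1}]$.

Fix $y$ with $B_d(X)\ne0$. By Lemma~\ref{lem:module}, the series
$z^{l_0}\sum w_kz^k$ has a sum $W$, which is meromorphic on $\widetilde V_\pm$.
Only finitely many dilates of $v$ contribute to the principal part of $W$ at
$z=1$. The coefficients of that principal part therefore lie in
$E(X)B_d(X)^{-1}\C[y^{\pm1}]$. Multiply \eqref{eq:telescope} by $z^{l_0}$, sum
it, and divide by $z^{l_0}$. The constant term of the right side at $z=1$ is
$-\operatorname{Res}_{z=1}z^{-l_0}W$, which has the required form.
\end{proof}

The proof shows that the recursion holds without correction whenever $v$ has no
pole in $Q^{\Z}$.

\section{Connected sums and cables}\label{sec:examples}

Throughout this section $n=2$. Put $[N]=(q^N-q^{-N})/(q-q^{-1})$ and
$\langle K\rangle_N=[N]J_{N-1}^{(2)}(K;q)$. For odd $m$, the cabling formula
(\cite{Morton}, in the form of \cite[(3)]{KT}) gives the $(m,2)$-cable as
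\begin{equation}\label{eq:cable}
 \langle K_{m,2}\rangle_N
 =Q^{m(N^2-1)/2}\sum_{j=1}^N(-1)^{N-j}Q^{-mj(j-1)/2}\langle K\rangle_{2j-1}.
\end{equation}
The two trefoils are the $(\pm3,2)$-cables of the unknot, with the plus sign
for the right-handed one.

\subsection{Arbitrarily many steps}

\begin{proof}[Proof of Theorem~B(ii)]
Let $j_r$ be the invariant $J_r$ of the left-handed trefoil. The invariant of
the connected sum is $j_r^M$. Euler's pentagonal theorem gives
\[
 \sum_{j\ge1}(-1)^{j-1}Q^{3j(j-1)/2}[2j-1]=\frac{(Q;Q)_\infty}{1-Q}.
\]
Write the sum in \eqref{eq:cable}, with $m=-3$, as this complete sum minus its
tail. We obtain
\[
 j_r=\phi_0(Q^r)+(-Q^{-5/2})^rQ^{-3r^2/2}\phi_1(Q^r),
\]
where $\phi_1(t)=(Q;Q)_\infty/(1-Qt)$ and
\[
 \phi_0(t/Q)=\frac1{1-t}\sum_{i\ge1}(-1)^{i-1}Q^{1+3i(i-1)/2}
 \bigl(Q^{1-i}t^{3i-2}-Q^it^{3i}\bigr).
\]
Both functions are holomorphic near zero, and neither vanishes identically. By
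the binomial theorem, $\wh G=\sum_{i=0}^M\wh G_i$, where $\wh G_0$ is entire
and the coefficients of $\wh G_i$, for large $r$, have the form
\begin{equation}\label{eq:pure}
 \mu^rQ^{-\beta r^2/2}\phi(Q^r),\qquad
 \beta=3i-1,\quad\mu\ne0,\quad0\ne\phi\in\C\{t\}.
\end{equation}
For $\beta>0$, a series with coefficients \eqref{eq:pure} is annihilated,
modulo convergent series, by
\[
 \phi(T)\,z-\mu^{-1}Q^{-\beta/2}\,T^\beta\phi(T/Q)\in\cR .
\]
On a series with data $(\mu',\beta',\phi')$, where $0<\beta'\ne\beta$, this
operator replaces $\phi'$ by
\[
 \mu'^{-1}Q^{-\beta'/2}t^{\beta'}\phi(t)\phi'(t/Q)
 -\mu^{-1}Q^{-\beta/2}t^{\beta}\phi(t/Q)\phi'(t).
\]
The result is nonzero, since its two terms have different orders at $t=0$.
Applying $M-1$ such operators in turn, we isolate any one component with
$i\ge1$. Hence $\cR\wh G$ contains a series of quadratic order exactly $3i-1$.

If $\wh F(X,\cdot)$ is $\bs$-summable on some sector, then so is every element
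of $\cR\wh G$. Lemma~\ref{lem:tauber} gives $\bs\supset\{2,5,\dots,3M-1\}$. By
Theorem~A, this applies in particular to $\bs=\Lambda$.

For the opposite inclusion, \eqref{eq:cable} gives
$j_{r+1}=\theta_1(Q^r)j_r+\theta_0(Q^r)$ with rational functions $\theta_i$,
where $\theta_1$ has a pole of order three at zero. Consider a sequence
$u_r=\sum_{i\le m}f_i(Q^r)j_r^i$ with rational $f_i$ and $f_m\ne0$. Then
\[
 u_{r+1}-\theta_1(Q^r)^m\,\frac{f_m(Q^{r+1})}{f_m(Q^r)}\,u_r
\]
has the same form with smaller $m$, and the operator applied here has slope
$3m$. A product of such operators annihilates $j_r^M$ and has its slopes in
$\{0,3,\dots,3M\}$. Theorem~A(i) completes the proof.
\end{proof}

\subsection{A pole at the point of evaluation}

\begin{proof}[Proof of Theorem~C(iii)]
Let $K'$ be the right-handed trefoil, and take $m=3$ and odd $N$ in
\eqref{eq:cable}. Every exponent of $Q$ that occurs is at least $(N-1)/2$.
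Thus $\langle K'\rangle_N$ is a polynomial in $Q$, divisible by $Q^{(N-1)/2}$,
and the absolute values of its coefficients add up to at most $N^2$. It follows
that
\[
 C_N(Q)=\sum_{j=1}^N(-1)^{j-1}Q^{j(j-1)/2}\langle K'\rangle_{2j-1}
\]
converges on the unit disk to a holomorphic function $C(Q)$ with $C(0)=1$. We
discard the values of $q$ at which $C(Q)=0$.

For $K=K'_{-1,2}$, formula \eqref{eq:cable} gives
\[
 Q^rG_r=\frac{(1-Q)C_{r+1}(Q)}{1-Q^{r+1}}\longrightarrow(1-Q)C(Q).
\]
Multiply \eqref{eq:v} by $Q^k$ and sum over $j=k-r$. We have
$\sum_jQ^j/(Q;Q)_j=\pi(0)=1/(Q;Q)_\infty$. Dominated convergence and
\eqref{eq:basis} now yield
\[
 c_kB_k(X)=E(X)Z_X(Q^k)\,Q^kv_k\longrightarrow
 \frac{(1-Q)\,C(Q)}{(Q;Q)_\infty^2}\,E(X)\ne0 .
\]
So the radius of convergence is one, and $(1-z)\wh F(X,z)$ tends to this
nonzero number as $z\uparrow1$. The sum is meromorphic by Theorem~A, and hence
$z=1$ is a simple pole.
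\end{proof}

\section{Critical levels and Jones slopes}\label{sec:jones}

Here $q$ varies in the complex unit disk. Fix a recursion \eqref{eq:rec} with
$\alpha_i\in\Z[q,t]$ and $\alpha_d\ne0$. Put $o_r=\ord_qJ_r$ and
$I_r=q^{-o_r}J_r\in\Z[q]$, so that $|I_r(0)|\ge1$.

\begin{lemma}\label{lem:disk}
There is a constant $C$ such that
$\log|I_r(q)|\le C(r+1)/(1-|q|)$ for $|q|<1$ and all $r$.
\end{lemma}

\begin{proof}
On the unit circle put $m_r=\max\{1,|J_r|,\dots,|J_{r+d-1}|\}$. Let $M$ be the
sum of the absolute values of all the integer coefficients of the recursion.
For large $r$, the polynomial $\alpha_d(q,q^{2r})$ is nonzero, and
\[
 m_{r+1}\le Mm_r/|\alpha_d(q,q^{2r})| .
\]
By Jensen's formula, the mean of $\log|\alpha_d(q,q^{2r})|$ on the circle is
nonnegative, since the polynomial has integer coefficients. Thus the mean of
$\log m_r$ is $O(r+1)$, and so is the mean of $\log^+|I_r|$. The Poisson
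inequality for the subharmonic function $\log|I_r|$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~D]
For fixed $q\in(0,1)$, Lemma~\ref{lem:disk} gives
$\log|J_r(q)|\le-o_rh/2+O(r)$. This is the inequality
$\delta_{K,n}(q)\le\delta^*_{K,n}$.

Let $\gamma\in(0,\delta^*_{K,n})$ be a rational number that is not a slope of
the recursion, with $q$ regarded as an indeterminate. Put
$u_r(q)=q^{\gamma r^2}J_r(q)$, and let $Y_\gamma$ be the set of $q\in(0,1)$ at
which this sequence is bounded. Every $q$ with
$\delta_{K,n}(q)<\delta^*_{K,n}$ lies in some $Y_\gamma$. So it suffices to
prove that each $Y_\gamma$ is countable.

Let $i_0$ be the unique index that minimizes $\ord_t\alpha_i-\gamma i$. The
lowest coefficient of $\alpha_{i_0}$, as a polynomial in $t$, vanishes at
finitely many $q$. If $Y_\gamma$ were uncountable, it would accumulate at a
point $q_0\in(0,1)$ where that coefficient is nonzero. On a small complex disk
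$\mathbb D$ about $q_0$, the recursion becomes
\begin{equation}\label{eq:perron}
 u_{r+i_0}=\sum_{i\ne i_0}\epsilon_i(r,q)\,u_{r+i}.
\end{equation}
The coefficients are holomorphic in $q$ for large $r$, and
\[
 |\epsilon_i(r,q)|\le
 C|q|^{2r(\ord\alpha_i-\gamma i-\ord\alpha_{i_0}+\gamma i_0)} .
\]
Hence $\sum_i|\epsilon_i(r,q)|\le\frac12$ on $\mathbb D$ for all $r\ge r_0$.

We apply Perron's contraction argument in $\ell^\infty$. Equation
\eqref{eq:perron} has a unique bounded solution $(\widetilde u_r)_{r\ge r_0}$
that agrees with $u_r$ for $r_0\le r<r_0+i_0$. The Neumann series shows that
$\widetilde u_r(q)$ is holomorphic and uniformly bounded on $\mathbb D$. By
uniqueness, $u_r=\widetilde u_r$ on $Y_\gamma\cap\mathbb D$. The identity
theorem extends this equality to $\mathbb D$, and therefore
\[
 |I_r(q)|\le C|q|^{-o_r-\gamma r^2}\qquad(q\in\mathbb D).
\]
Since $\gamma<\delta^*_{K,n}$, there is $c>0$ such that $\log|I_r|\le-cr^2$ on
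$\mathbb D$ for infinitely many $r$. The circle $|q|=q_0$ meets $\mathbb D$ in
an arc, and Lemma~\ref{lem:disk} bounds $\log|I_r|$ by $O(r)$ on the rest of
it. Along these $r$, the mean of $\log|I_r|$ on the circle tends to $-\infty$.
But this mean is at least $\log|I_r(0)|\ge0$, a contradiction. The formula for
$\beta_{K,n}(q)$ now follows from \eqref{eq:beta}.
\end{proof}

\end{document}
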